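\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\cE}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{The range of the power law in rank-based attachment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In rank-based attachment with ranking by degree, each new vertex sends $d$ edges to older vertices, and the vertex with the $i$th largest degree is chosen with probability proportional to $i^{-\alpha}$, where $0<\alpha<1$. For $d=1$, Janssen and Pra{\l}at obtained a power law with exponent $1+1/\alpha$ for degrees up to about $n^{\alpha/(4\alpha+2)}$. We determine, for every $d$, how far this law extends. It holds for a single degree $K$ if and only if $K=o(n^{\alpha/(1+\alpha)})$, simultaneously for all degrees up to $K$ if and only if $K=o((n/\log n)^{\alpha/(1+\alpha)})$, and in cumulative form if and only if $K=o(n^\alpha)$. For the expected degree counts the threshold is $n^{2\alpha/(2+\alpha)}$. We also prove square-root concentration, and normal and Poisson limit laws.
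\end{abstract}

\maketitle

\section{Introduction}

In the preferential attachment model of Barab\'asi and Albert~\cite{BA}, a vertex attracts links in proportion to its degree. Bollob\'as, Riordan, Spencer and Tusn\'ady~\cite{BRST} proved that the resulting graph on $n$ vertices obeys a power law for degrees up to $n^{1/15}$. Since a power law is a statement about large degrees, one would like to know how far it reaches. For the preferential attachment tree, Brightwell and Luczak~\cite{BL} extended it to degrees $o((n/\log n)^{1/3})$.

Fortunato, Flammini and Menczer~\cite{FFM} proposed a different mechanism, in which a vertex of rank $i$ attracts links in proportion to $i^{-\alpha}$. Janssen and Pra{\l}at~\cite{JP} analysed it for $\alpha\in(0,1)$ and several ranking schemes; see~\cite{JP2} for graphs of fixed size. Ranking by degree is the one scheme in~\cite{JP} where the links affect the ranks. For this scheme, with one edge per new vertex, \cite[Theorem~3.2]{JP} gives a power law with exponent $1+1/\alpha$ for the degrees
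\[
k\le n^{\alpha/(4\alpha+2)}\log^{-2\alpha/(2\alpha+1)}n .
\]
The proof is given for degree one and sketched for the other degrees. We know of no later extension of this range.

In this paper we find the exact range, for any number of edges per vertex. The answer depends on what is asked of the power law. It describes all degree counts up to $K$ at once precisely when $K=o((n/\log n)^{\alpha/(1+\alpha)})$. It describes the single count at $K$ precisely when $K=o(n^{\alpha/(1+\alpha)})$; at this threshold the count changes from normal to Poisson. The expected counts follow the law much further, up to $n^{2\alpha/(2+\alpha)}$. Finally, the cumulative counts follow it precisely up to $o(n^\alpha)$, and $n^\alpha$ is the order of the maximum degree.

The third threshold has a simple meaning. The degree of the vertex of a given rank fluctuates by about its square root, and beyond $n^{2\alpha/(2+\alpha)}$ this is less than the gap between consecutive ranks. The large degrees then stay near deterministic, well separated values. Flack, Le Doussal, Majumdar and Schehr~\cite{FLMS} describe a similar ``expanding crystal'' for diffusions with rank-dependent drift.

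Our starting point is the recurrence found in~\cite{JP}. We linearize the cumulative counts around its solution, as in the fluctuation theory of rank-based diffusions~\cite{KS}. Errors are then carried by a pure birth chain, which smooths them out. Following an idea from stochastic partial differential equations~\cite{DD}, we subtract the solution of the linear equation, and we control the remainder by a maximum principle. The final concentration step uses a transformed martingale and a stopping time, in the spirit of~\cite{BL}.

\section{Definitions}

Fix an integer $d\ge1$ and $\alpha\in(0,1)$, and let
\[
g(t)=\sum_{i=1}^t i^{-\alpha}=\frac{t^{1-\alpha}}{1-\alpha}+O(1),\qquad \kappa=\frac{d(1-\alpha)}{\alpha}.
\]
The graph $G_1$ is one vertex with $d$ loops, each counted once in its degree. The vertices of $G_t$ are ranked $1,\dots,t$ by decreasing degree, older vertices first in case of a tie. To form $G_{t+1}$ we add a vertex with $d$ edges. Their other ends are chosen independently, the vertex of rank $i$ in $G_t$ having probability $\pi_i=\pi_i(t)=i^{-\alpha}/g(t)$.

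The \emph{in-degree} of a vertex is its degree minus $d$. Let $\lambda_i(t)$ be the in-degree of the vertex of rank $i$ in $G_t$, with $\lambda_i(t)=0$ for $i>t$. Let $Y_k(t)$ and $Z_k(t)$ count the vertices of in-degree exactly $k$ and at least $k$, respectively.

As in~\cite{JP}, an event holds \emph{with extreme probability} (\emph{wep}) if it fails with probability $\exp(-\Omega(\log^2n))$. The letters $c,C,A$ without subscripts denote positive constants that may change from line to line. They, and the constants in $\lesssim$ and $\asymp$, depend only on $d,\alpha$ and on fixed exponents. We write $\|X\|_p=(\E|X|^p)^{1/p}$, and $\varpi_s(i)=\Prob(\Po(s)=i)$ for the Poisson probabilities.

We use four standard facts, for which see \cite{Bu}, \cite{Ga}, \cite{Fr} and \cite[Chapter~3]{HH}, respectively.

\begin{lemma}\label{lem:tools}
Let $M=\sum_t\Delta_t$ be a finite sum of martingale differences for a filtration $(\mathcal F_t)$, and let $\langle M\rangle$ be the sum of their conditional variances.
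\begin{enumerate}
\item $\|M\|_p\le p\|(\sum_t\Delta_t^2)^{1/2}\|_p$ for $p\ge2$.
\item $\|\sum_t\E(X_t\mid\mathcal F_t)\|_p\le p\|\sum_tX_t\|_p$ for $p\ge1$ and any $X_t\ge0$.
\item If $|\Delta_t|\le J$, then $\Prob(|M|\ge\xi,\ \langle M\rangle\le v)\le2\exp(-\xi^2/(2v+2J\xi))$.
\item If a sequence of such sums has uniformly bounded differences, and $\langle M\rangle/v\to1$ in probability for constants $v\to\infty$, then $M/\sqrt v\to N(0,1)$ in distribution.
\end{enumerate}
\end{lemma}

\section{The degree distribution}

The vertices of in-degree $k-1$ occupy the ranks $Z_k+1,\dots,Z_{k-1}$. If we ignore multiple edges, the expected change of $Z_k$ in one step is therefore $d(g(Z_{k-1})-g(Z_k))/g(t)$. This suggests that $Z_k(t)\approx C_kt$ and $Y_k(t)\approx c_kt$, where the positive numbers $C_k,c_k$ are defined by
\begin{equation}\label{eq:C}
C_0=1,\qquad C_k=d\,(C_{k-1}^{1-\alpha}-C_k^{1-\alpha}),\qquad c_k=C_k-C_{k+1}.
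\end{equation}
For $d=1$ this is the recurrence of~\cite{JP}, where our $Y_k,c_k$ are called $Y_{k+1},c_{k+1}$. Put $b_k=d(1-\alpha)C_k^{-\alpha}$.

\begin{lemma}\label{lem:C}
For $k\ge1$ we have $b_k\asymp k$ and
\[
b_k-b_{k-1}=\alpha+O(1/k),\qquad b_k=\alpha k+O(\log 2k),\qquad \log\frac{C_{k-1}}{C_k}=\frac1{b_k}+O(k^{-2}).
\]
Hence $C_k\sim(\kappa/k)^{1/\alpha}$ and $c_k=(1+O(1/k))C_k/b_k\sim\alpha^{-1}\kappa^{1/\alpha}k^{-1-1/\alpha}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:C}, $C_k$ decreases to $0$ and $(C_{k-1}/C_k)^{1-\alpha}=1+(1-\alpha)/b_k$. Raising this to the power $-\alpha/(1-\alpha)$ gives $b_k-b_{k-1}=\alpha+O(1/b_k)$. Since $b_k\to\infty$, all the assertions follow.
\end{proof}

We can now state the main results.

\begin{theorem}\label{thm:main}
Let $d\ge1$, $0<\alpha<1$, and let $K=K(n)$ be nonnegative integers.
\begin{enumerate}
\item $\max_{k\le K}|Y_k(n)/(c_kn)-1|\to0$ in probability if and only if
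\[
K=o\big((n/\log n)^{\alpha/(1+\alpha)}\big).
\]
If $K=o((n/\log^2n)^{\alpha/(1+\alpha)})$, then wep this maximum is $o(1)$.
\item $Y_K(n)/(c_Kn)\to1$ in probability if and only if $K=o(n^{\alpha/(1+\alpha)})$.
\item $\max_{k\le K}|\E Y_k(n)/(c_kn)-1|$ tends to $0$ if $K/n^{2\alpha/(2+\alpha)}\to0$, and to infinity if $K/n^{2\alpha/(2+\alpha)}\to\infty$.
\item $\max_{k\le K}|Z_k(n)/(C_kn)-1|\to0$ in probability if and only if $K=o(n^\alpha)$. In that case wep this maximum is $o(1)$.
\end{enumerate}
\end{theorem}

In (iii) we make no claim when $K$ has exactly the order $n^{2\alpha/(2+\alpha)}$.

\begin{theorem}\label{thm:fluct}
Let $d\ge1$ and $0<\alpha<1$.
\begin{enumerate}
\item There are $c,C>0$ such that, for large $n$ and $\log n\le\ell\le n^c$, with probability at least $1-e^{-\ell}$,
\[
|Y_k(n)-\E Y_k(n)|\le C\big(\sqrt{\ell c_kn}+\ell\big)\qquad\text{for all }k\ge0.
\]
\item If $k\to\infty$ and $c_kn\to\infty$, then $(Y_k(n)-\E Y_k(n))/\sqrt{c_kn}\to N(0,1)$ in distribution.
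\item If $c_kn\to\mu\in(0,\infty)$, then $Y_k(n)\to\Po(\mu)$ in distribution.
\end{enumerate}
\end{theorem}

The proofs use a clock that absorbs the error term of $g$. Define $\tau_t$ and $\theta_t$ by
\[
\tau_t=\kappa+\sum_{s=1}^{t-1}\frac d{g(s)}=\kappa e^{\alpha\theta_t},
\]
and fix $\beta$ with $\max(\alpha,1-\alpha)<\beta<1$. Since $1/g(s)=(1-\alpha)s^{\alpha-1}+O(s^{2\alpha-2})$,
\begin{equation}\label{eq:clock}
\theta_1=0,\qquad \theta_{t+1}-\theta_t\asymp1/t,\qquad e^{\theta_t}=t+O(t^\beta).
\end{equation}

\section{The vertex of a given rank}

We first locate $\lambda_i(t)$. Let $m_i(t)=\tau_ti^{-\alpha}\sim\kappa(t/i)^\alpha$. It will be important that the logarithm in the next theorem can be much smaller than $\log t$.

\begin{theorem}\label{thm:rank}
Let $1\le i\le t$ and $m=m_i(t)$. If $\xi\ge C\log(2+i/\sqrt m)$, then
\[
\Prob\big(|\lambda_i(t)-m|\ge\xi\sqrt m\big)\le2e^{-c\xi}.
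\]
\end{theorem}

\begin{proof}
Let $m_*=\inf_t m_t(t)>0$, $\eta=\sqrt{m_*/m}\le1$ and $\Psi=\Psi_i(t)=L\sqrt m\log(2+i/\sqrt m)$. By Markov's inequality it suffices to show, for a large constant $L$, that
\begin{equation}\label{eq:mgf}
\E e^{\pm\eta(\lambda_i(t)-m)}\le e^{\eta\Psi}.
\end{equation}
By Jensen's inequality, \eqref{eq:mgf} implies the same bound with any smaller positive $\eta$. We use induction on $t$; bounded $t$ is covered by the choice of $L$.

Let $s=\lceil\delta t\rceil$ for a small constant $\delta$. For $a>i/2$, the ratio $\varrho=m_a(s)/m$ is $O(\delta^\alpha)$, and $a/i\le\varrho^{-1/\alpha}$. So we can fix $\delta$ such that $\varrho<1$ and $\Psi_a(s)/\Psi\le\sqrt\varrho\,(1+C\log(1/\varrho))\le1/2$. By induction,
\begin{equation}\label{eq:ind}
\E e^{\pm\eta(\lambda_a(s)-m_a(s))}\le e^{\eta\Psi/2}\qquad(i/2<a\le s).
\end{equation}
With the plus sign this also holds for $a>s$. Since $\eta|m_a(s)-m_i(s)|\gtrsim\sqrt m\min(1,|a-i|/i)$ and $t\asymp im^{1/\alpha}$,
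\begin{equation}\label{eq:entropy}
\sum_{i/2<a\le t}e^{-\eta|m_a(s)-m_i(s)|}\lesssim1+\frac i{\sqrt m}+te^{-c\sqrt m}\lesssim1+\frac i{\sqrt m}.
\end{equation}

The sum $\sum_{a=i}^te^{\eta\lambda_a}$ is the least possible sum over $t-i+1$ of the coordinates $\lambda_1,\dots,\lambda_t$. Thus re-ranking after a step cannot increase it. Before re-ranking, each term is multiplied in expectation by at most $\exp(d\pi_i(e^\eta-1))$. Therefore
\[
\E e^{\eta\lambda_i(t)}\le e^{(\eta+\eta^2)(m-m_i(s))}\sum_{a=i}^t\E e^{\eta\lambda_a(s)}.
\]
If $i\le s$, the same argument applies to $\sum_{a\le i}e^{-\eta\lambda_a}$, whose terms increase with $a$, and gives
\[
\E e^{-\eta\lambda_i(t)}\le2e^{(-\eta+\eta^2)(m-m_i(s))}\sum_{i/2<a\le i}\E e^{-\eta\lambda_a(s)}.
\]
In both cases \eqref{eq:ind} and \eqref{eq:entropy} bound the left side of~\eqref{eq:mgf} by $C(1+i/\sqrt m)e^{\eta\Psi/2}$, which is at most $e^{\eta\Psi}$ for large $L$. If $i>s$, then $m=O(1)$, and the bound with the minus sign follows from $\lambda_i\ge0$.
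\end{proof}

\begin{cor}
For fixed $i$, almost surely $\lambda_i(n)\sim\kappa(n/i)^\alpha$, and one vertex holds rank $i$ at all large times. In particular, the maximum degree is almost surely $(\kappa+o(1))n^\alpha$.
\end{cor}

\begin{proof}
Take $\xi=\log^2t$ and use the Borel--Cantelli lemma. The gaps between $\lambda_1,\dots,\lambda_{i+1}$ eventually stay above $d$, and then the first $i$ ranks cannot change hands.
\end{proof}

\section{Cumulative degree counts}

For $\theta_t\le x<\theta_{t+1}$ put
\[
N_k(x)=Z_k(t),\qquad r_k(x)=C_ke^x,\qquad u_k=N_k-r_k .
\]
A \emph{point} is a pair $(k,x)$ with $k\ge1$ and $x\ge0$. At this point we write
\[
r=r_k(x),\qquad h=r/\sqrt k\asymp e^xk^{-1/2-1/\alpha}.
\]
Thus $h$ is the order of the predicted number of in-degrees within $\sqrt k$ of $k$. At a second, running point $(j,y)$, the role of $h$ is played by $H=r_j(y)/\sqrt j$.

For random variables $X$ and positive numbers $\Phi$ indexed by points, write $X\prec\Phi$ if for every $\eps>0$ there is $A$ such that
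\[
\|X\|_p\le(2p)^A(h^\eps+h^{-A})\Phi\qquad\text{for all points and all }p\ge1.
\]
This is a variant of the stochastic domination notation of random matrix theory. The relation is preserved by sums and products. It is also preserved by maxima of $O(1+h)$ variables, as one sees by using the norm of order $p+1/\eps$. Where $h=O(1)$, fixed powers of $h$ in $\Phi$ are immaterial. By Markov's inequality, a bound $\|X\|_p\le(2p)^A\Phi$ for all $p$ implies
\begin{equation}\label{eq:markov}
\Prob(|X|>\xi\Phi)\lesssim\exp(-\xi^c).
\end{equation}

The aim of this section is the following theorem.

\begin{theorem}\label{thm:rigid}
We have $u_k(x)\prec h^\beta$ and $u_k(x)-\E u_k(x)\prec h^{1/2}$.
\end{theorem}

\subsection{A first estimate}

\begin{lemma}\label{lem:crude}
If $C\log(2+h)\le\xi\le\sqrt k/2$, then $\Prob(|u_k(x)|>\xi h+1)\le4e^{-c\xi}$. Moreover, $u_k(x)\prec h$ and $r/(N_k(x)+1)\prec1$.
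\end{lemma}

\begin{proof}
Let $\theta_t\le x<\theta_{t+1}$, $i_+=\lceil r+\xi h\rceil$ and $i_-=\lfloor r-\xi h\rfloor$. We have $m_i(t)=(b_k/\alpha)(r/i)^\alpha+O(1)$ and $b_k/\alpha=k+O(\sqrt k)$. Hence $m_{i_+}(t)\le k-c\xi\sqrt k$. If $i_-\ge1$, then $k+c\xi\sqrt k\le m_{i_-}(t)\lesssim k$, which forces $i_-\le t$ because $k\ge4\xi^2$ is large. Whenever $i_\pm\in[1,t]$, we have $i_\pm/\sqrt{m_{i_\pm}(t)}\lesssim1+h$. So Theorem~\ref{thm:rank} gives $i_-\le N_k(x)<i_+$ with the stated probability. In that case also $N_k+1\ge r/2$.

Now let $\xi\ge C\log(2+h)$ and $\xi>\sqrt k/2$. Then $|u_k|\lesssim e^x\lesssim h\xi^{1+2/\alpha}$ deterministically. Applying the first part to $k'=\lceil4\xi^2\rceil$ gives $N_k+1\ge r_{k'}/2\gtrsim r\xi^{-2/\alpha}$ with probability at least $1-4e^{-c\xi}$. Integrating these tail bounds proves the rest.
\end{proof}

Since $N_k$ is nondecreasing, a grid of $\lceil h\rceil+1$ equally spaced times shows that, for $\gamma\ge0$,
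\begin{equation}\label{eq:sup}
u_k(x)\prec h^\gamma\quad\text{implies}\quad\sup_{[x,x+k^{-1/2}]}|u_k|\prec h^\gamma.
\end{equation}

\subsection{Linearization}

For real $v$ and $s>0$ let
\[
q(v,s)=v-\frac s{1-\alpha}\big((1+v/s)_+^{1-\alpha}-1\big).
\]
Then $q(v,s)\le Cv^2/s$ for all $v$, $q(v,s)\ge0$ for $v\ge-s$, and $v-q(v,s)$ is nondecreasing in $v$. Put $q_j=q(u_j,r_j)\ge0$. Differentiating shows that, for integers $N'\ge N\ge0$,
\begin{equation}\label{eq:qlip}
\begin{gathered}
|q(N'-s,s)-q(N-s,s)|\lesssim(N'-N)\frac{1+|N-s|+|N'-s|}{N+1},\\
\Big|s\frac{\mathrm d}{\mathrm ds}q(N-s,s)\Big|\lesssim|N-s|.
\end{gathered}
\end{equation}

For $j\ge1$ define the signed measure $\mathrm dR_j=\mathrm dN_j-de^{\alpha y}(N_{j-1}^{1-\alpha}-N_j^{1-\alpha})\dd y$ on $(0,\infty)$. By~\eqref{eq:C}, the following identity is exact:
\[
\mathrm du_j=\big(b_{j-1}(u_{j-1}-q_{j-1})-b_j(u_j-q_j)\big)\dd y+\mathrm dR_j .
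\]
We split $u_j=z_j+w_j$, where $w_j=V_j-V_{j-1}$ and
\begin{equation}\label{eq:V}
V_0=0,\qquad V_j(0)=0,\qquad V_j'=b_j(V_{j-1}-V_j+q_j).
\end{equation}
Then $z_j(0)=-C_j$ and
\begin{equation}\label{eq:z}
\mathrm dz_j=(b_{j-1}z_{j-1}-b_jz_j)\dd y+\mathrm dR_j ,
\end{equation}
where $z_0:=u_0-q_0$ is deterministic and is $O(e^{\beta y})$ by~\eqref{eq:clock}.

Let $P_{jk}(s)$ be the transition function of the pure birth chain that jumps from $i$ to $i+1$ at rate $b_i$. Thus $P_{jk}=0$ for $j>k$, and $P_{jk}'=b_{k-1}P_{j,k-1}-b_kP_{jk}$. Also, $b_kP_{jk}$ is the density of a sum $T_{jk}$ of independent exponential variables with rates $b_j,\dots,b_k$.

Fix a point $(k,x)$. For $1\le j\le k$ and $0\le y\le x$, put
\begin{gather*}
F_j(y)=P_{jk}(x-y),\qquad\tilde F_j(y)=P_{j,k-1}(x-y)-P_{jk}(x-y),\\
\sigma_j=\sqrt{\frac{k-j+1}{jk}},\qquad\nu_j=\frac1{k\sigma_j},\qquad y_j=x-\log\frac{C_j}{C_k},\qquad h_j=\frac r{\sqrt j}.
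\end{gather*}
Note that $1/j\le\sigma_j\le j^{-1/2}$, $r_j(y_j)=r$, and $H=h_je^{y-y_j}$. The kernels are concentrated near $y_j$, under the envelope
\[
\cE_j(y)=e^{-c_*|y-y_j|/\sigma_j}\min\big(1,e^{-2(y-y_j)}\big),
\]
where $c_*\in(0,1)$ is a small constant.

\begin{lemma}\label{lem:kernel}
We have $|F_j|+\sigma_j|F_j'|\lesssim\nu_j\cE_j$ and $|\tilde F_j|+\sigma_j|\tilde F_j'|\lesssim\nu_j^2\cE_j$. The variable $T^\circ_{jk}=T_{jk}-\log(C_j/C_k)$ satisfies $\E|T^\circ_{jk}|\lesssim j^{-1/2}$ and $\E\exp(-T^\circ_{jk})\lesssim1$.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_j$. By Lemma~\ref{lem:C}, $\sum_{i=j}^kb_i^{-2}\asymp\sigma^2$ and $\E T^\circ_{jk}=O(1/j)=O(\sigma)$. Let $\zeta$ be $c_*/\sigma$ or $-3/\sigma$. Then $\zeta\le b_j/2$, and the formula $\E e^{\zeta T_{jk}}=\prod_i(1-\zeta/b_i)^{-1}$ gives $\E\exp(\zeta T^\circ_{jk})\lesssim1$. This proves the last two claims.

If $k-j\ge3$, each residue class modulo $4$ in $[j,k]$ has $\sum i^{-2}\gtrsim\sigma^2$. Since $b_i-\zeta\asymp i$, for real $\omega$ we get
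\[
\big|\E e^{(\zeta+\mathrm i\omega)T^\circ_{jk}}\big|\lesssim\prod_{i=j}^k\Big(1+\frac{\omega^2}{(b_i-\zeta)^2}\Big)^{-1/2}\lesssim(1+\sigma^2\omega^2)^{-2}.
\]
Fourier inversion, with the better of the two values of $\zeta$, gives $|P_{jk}^{(l)}(x-y)|\lesssim\nu_j\sigma^{-l}\cE_j(y)$ for $l=0,1,2$. If $k-j\le2$, then $\sigma\asymp1/k$ and $x-y_j\lesssim\sigma$. The same bounds then follow from $P_{jk}(s)\lesssim e^{-cks}$ and the equation for $P_{jk}'$. For $\tilde F_j$, use
\[
P_{j,k-1}-P_{jk}=\big(P_{jk}'+(b_k-b_{k-1})P_{jk}\big)/b_{k-1}.\qedhere
\]
\end{proof}

Cut $(0,x]$ into intervals $I=(y,y']$ of length $\sigma_j$, the last possibly shorter. We call them \emph{$j$-blocks}, and put $\cE_j(I)=\sup_I\cE_j$. On a block, $\cE_j$ and $H$ vary by bounded factors. For $0\le\gamma\le2$ and fixed $A\ge0$,
\begin{equation}\label{eq:blocks}
\sum_I\cE_j(I)(H^\gamma+H^{-A})\lesssim h_j^\gamma+h^{-A}.
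\end{equation}
In fact each term is at most a constant times $e^{-c_*|y-y_j|/(2\sigma_j)}$ times the right side. This follows from $H=h_je^{y-y_j}$ and $h_j\ge h$, except for the term $H^{-A}$ when $A\sigma_j>c_*/2$. In that case $j$ is bounded, so $H\gtrsim1$.

Since $\nu_j^2=j/(k(k-j+1))$, for $0\le a\le5/4$, $0<\delta\le1$ and $m\ge0$ we have
\begin{equation}\label{eq:sums}
\begin{aligned}
\sum_{j\le k}\nu_j(k/j)^a&\lesssim\sqrt k,&\quad\sum_{j\le k}\nu_j^2(k/j)^a&\lesssim\log2k,\\
\sum_{j\le k}\nu_j^2(\sigma_j\sqrt j)^\delta(k/j)^a&\lesssim1/\delta,&\sum_{j\le k-m}\nu_j^3(k/j)^a&\lesssim(m+1)^{-1/2}.
\end{aligned}
\end{equation}
Below, to \emph{sum over blocks} means to apply Minkowski's inequality, then~\eqref{eq:blocks}, and then~\eqref{eq:sums} with $h_j=h\sqrt{k/j}$.

Put $\tilde w=w_{k-1}(x)-w_k(x)$, where $w_0=0$. Solving~\eqref{eq:V} gives
\begin{equation}\label{eq:w}
V_k(x)=b_k\sum_j\int_0^xF_jq_j\ge0,\qquad w_k(x)=\sum_j\int_0^xF_j'q_j,\qquad\tilde w=\sum_j\int_0^x\tilde F_j'q_j .
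\end{equation}
If $f_j(y)\prec H^\gamma/\sqrt j$ with $0\le\gamma\le1$, summing over blocks yields
\begin{equation}\label{eq:rule}
\sum_j\int_0^x|F_j'f_j|\prec h^\gamma,\qquad\sum_j\int_0^x|\tilde F_j'f_j|\prec\frac{h^\gamma\log2k}{\sqrt k}.
\end{equation}

We now turn to the noise. Let $\Delta Z_j(t)=Z_j(t+1)-Z_j(t)$ and $a_j(t)=\E(\Delta Z_j(t)\mid G_t)$. For $\theta_n\le x<\theta_{n+1}$ define
\[
M=\sum_{t<n}\sum_{j=1}^kF_j(\theta_{t+1})\big(\Delta Z_j(t)-a_j(t)\big),
\]
and define $\tilde M$ in the same way from $\tilde F_j$. Since $\sum_{j\ge1}\Delta Z_j(t)=d$, both have martingale differences bounded by $2d$. Also, for any numbers $f_j$,
\begin{equation}\label{eq:CS}
\Big(\sum_jf_j\Delta Z_j(t)\Big)^2\le d\sum_jf_j^2\Delta Z_j(t).
\end{equation}
For a $j$-block $I=(y,y']$ put
\[
N_j(I)=N_j(y')-N_j(y),\qquad U_j(I)=1+\sup_{[y,y']}|u_j|,\qquad W_j(I)=\sigma_j+\frac{N_j(I)}{N_j(y)+1}.
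\]
By Lemma~\ref{lem:crude} and~\eqref{eq:sup}, $N_j(I)\prec H$, $U_j(I)\prec H$ and $W_j(I)\prec j^{-1/2}$.

\begin{lemma}\label{lem:dec}
We have $z_k(x)=D+M+\Gamma$ and, if $x=\theta_n$,
\begin{equation}\label{eq:Y}
Y_{k-1}(n)=c_{k-1}e^x+\tilde D+\tilde M+\tilde\Gamma+\tilde w .
\end{equation}
Here $D\prec h^\beta$ and $\tilde D\prec h^\beta/\sqrt k$ are deterministic, $\Gamma\prec1$, and
\begin{equation}\label{eq:Gamma}
\|\tilde\Gamma\|_p\lesssim p\sum_j\nu_j^2\sum_I\cE_j(I)\|W_j(I)\|_p .
\end{equation}
Moreover, at every point, omitting $q_0$ if $k=1$,
\begin{equation}\label{eq:wt}
|\tilde w|\lesssim q_{k-1}(x)+q_k(x)+k^{-1/2}+\sum_j\nu_j^2\sum_I\cE_j(I)U_j(I)W_j(I).
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:z}, $z_k(x)=D+\sum_j\int_{(0,x]}F_j\dd R_j$, where $D=b_0\int_0^xF_1z_0-\sum_jF_j(0)C_j$. Subtracting this from the formula for $k-1$ gives the corresponding expression with $\tilde F_j$; for $k=1$ we add $u_0(x)$ to $\tilde D$. The bounds on $D$ and $\tilde D$ follow from Lemma~\ref{lem:kernel}, \eqref{eq:blocks} and~\eqref{eq:sums}, because $\nu_1=1/k$ and $C_j\lesssim1/j$. Let $\Gamma$ and $\tilde\Gamma$ be the differences between the sums of integrals and the martingales.

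On $(\theta_t,\theta_{t+1}]$, the measure $\mathrm dR_j$ is an atom $\Delta Z_j(t)$ at the right end, minus a positive measure of mass
\[
a_j^*(t)=\frac d{g(t)}\int_{Z_j}^{Z_{j-1}}v^{-\alpha}\dd v=d\sum_{i:\lambda_i=j-1}\pi_i\,(1+O(1/i)).
\]
Rank $i$ is chosen at least once with probability $d\pi_i+O(\pi_i^2)$, and at least twice with probability $O(\pi_i^2)$. Since $\pi_i\le1/i$ and $a_l\ge\sum_{i:\lambda_i=l-1}\pi_i$, we get $a_j^*\lesssim a_j$ and
\[
|a_j-a_j^*|\lesssim\sum_{i:\,j-d\le\lambda_i<j}\frac{\pi_i}i\le\sum_{\max(0,j-d)<l\le j}\frac{a_l}{Z_l+1}.
\]
For these $l$ we have $\nu_j\asymp\nu_l$, $\sigma_j\le\sigma_l$ and $|y_j-y_l|\lesssim\sigma_l$, so $\cE_j\lesssim\cE_l$.

If $a_j^*\ne0$, some vertex has in-degree $j-1$, and so $j(Z_j+1)\le(d+1)t$. Hence $(\theta_{t+1}-\theta_t)/\sigma_j\lesssim1/(Z_j+1)$, and $F_j$ varies by $O(\nu_j\cE_j(\theta_{t+1})/(Z_j+1))$ during this step. The incomplete step $(\theta_n,x]$ contributes at most $\sum_ja_j^*(n)\lesssim1$. Altogether,
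\[
|\Gamma|\lesssim1+\sum_j\nu_j\sum_{t<n}\cE_j(\theta_{t+1})\frac{a_j(t)}{Z_j(t)+1}.
\]
The same holds for $\tilde\Gamma$, with $\nu_j^2$ and without the $1$. By Lemma~\ref{lem:tools}(ii), we may replace $a_j$ by $\Delta Z_j$ in the $p$-norm at the cost of a factor $p$. This gives~\eqref{eq:Gamma}, and summing over blocks gives $\Gamma\prec1$.

For~\eqref{eq:wt}, integrate by parts in~\eqref{eq:w}. We have $\tilde F_j(x)=0$ for $j<k-1$, and $q_j(0)\lesssim C_j$. By~\eqref{eq:qlip}, the total variation of $q_j$ on $I$ is $O(U_j(I)W_j(I))$.
\end{proof}

\subsection{The linear part}

To avoid losing a factor $\log k$, we need to know that short blocks carry small increments. We have $a_j\le d\pi_{Z_j+1}(Z_{j-d}-Z_j)$ and $\pi_{Z_j+1}\asymp(j/t)(r_j/(Z_j+1))^\alpha$, where $r_j=r_j(\theta_t)$. Separating the case $Z_j+1<r_j/2$, in which $|u_j|\ge r_j/2$, we obtain
\begin{equation}\label{eq:a}
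a_j(t)\lesssim\frac jt\big(Z_{j-d}-Z_j+e_j\big),\qquad e_j=\frac{(Z_{j-d}-Z_j)u_j^2}{r_j(Z_j+1)}.
\end{equation}
If $u_j\prec H^\gamma$, then $e_j\prec H^{2\gamma-1}/j$ by Lemma~\ref{lem:crude}. Also $a_j(t)=0$ for $t<j/d$, and the sum of $1/t$ over all $t\ge j/d$ with $\theta_{t+1}$ in a given $j$-block is $O(\sigma_j)$.

\begin{lemma}\label{lem:inc}
We have $M\prec h^{1/2}$ and $\tilde\Gamma\prec k^{-1/2}$. If $u_k(x)\prec h^\gamma$ for some $\gamma\in[\beta,1]$, then $\tilde w\prec h^\gamma/\sqrt k$.
\end{lemma}

\begin{proof}
Fix a small $\eps>0$, and let $\Lambda(H)=H^{1+\eps}+H^{-A}$ with $A$ large. We show by induction on $n$ that, for a large constant $L$,
\begin{equation}\label{eq:EY}
\E Y_{k-1}(n)\le L\Lambda(h)/\sqrt k\qquad\text{at all points }(k,\theta_n).
\end{equation}
The implied constants below do not depend on $L$. The induction hypothesis and~\eqref{eq:a} give, for every $j$-block in $(0,\theta_n]$,
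\begin{equation}\label{eq:EN}
\E N_j(I)\lesssim L\sigma_j\sqrt j\,\Lambda(H).
\end{equation}
Since $U_j(I)^2N_j(I)/(N_j(y)+1)^2\prec H/j$, the Cauchy--Schwarz inequality yields
\[
\E W_j(I)\le\E\, U_j(I)W_j(I)\lesssim(L\sigma_j\sqrt j)^{1/2}\Lambda(H)/\sqrt j .
\]
Take expectations in~\eqref{eq:Y}, use \eqref{eq:Gamma}, \eqref{eq:wt} and $q_j\prec H/\sqrt j$, and sum over blocks. The result is $\E Y_{k-1}(n)\lesssim\sqrt L\,\Lambda(h)/\sqrt k$, which proves~\eqref{eq:EY} for large $L$.

Thus \eqref{eq:EN} holds for all blocks. The inequality $\|X\|_p\le\|X\|_1^{1/(2p)}\|X\|_{2p}^{1-1/(2p)}$ now gives
\[
\|N_j(I)\|_p\lesssim(2p)^A(\sigma_j\sqrt j)^{1/(2p)}\Lambda(H).
\]
By~\eqref{eq:CS} and Lemma~\ref{lem:tools}(i),(ii),
\[
\|M\|_{2p}^2\lesssim p^3\sum_j\nu_j^2\sum_I\cE_j(I)\|N_j(I)\|_p.
\]
Summing over blocks with $\delta=1/(2p)$ in~\eqref{eq:sums} shows that $M\prec h^{1/2}$.

By H\"older's inequality and~\eqref{eq:sup}, the $p$-norm bounds expressed by $W_j(I)\prec j^{-1/2}$ and $U_j(I)W_j(I)\prec H^\gamma/\sqrt j$ hold with the extra factor $(\sigma_j\sqrt j)^{1/(4p)}$. Also $q_j\prec H^\gamma/\sqrt j$. Summing over blocks in \eqref{eq:Gamma} and~\eqref{eq:wt} proves the other two claims.
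\end{proof}

\begin{cor}\label{cor:z}
We have $z_k(x)-D\prec h^{1/2}$ and $\sup_{[x,x+k^{-1/2}]}|z_k|\prec h^\beta$.
\end{cor}

\begin{proof}
The first claim and $z_k(x)\prec h^\beta$ follow from Lemmas \ref{lem:dec} and~\ref{lem:inc}. We know that $q_k\prec h/\sqrt k$, $w_k\prec h$ and $w_{k-1}-w_k\prec h/\sqrt k$. Hence
\[
w_k'=b_k(q_k-w_k)-b_{k-1}(q_{k-1}-w_{k-1})\prec r,
\]
where the second term is absent for $k=1$. Cut the interval into $\lceil h\rceil$ equal parts. On each part, the variation of $r_k+w_k$ is $\prec1$. Since $z_k+r_k+w_k=N_k$ is nondecreasing, the bound for $z_k$ at the division points extends to the whole interval.
\end{proof}

\subsection{The nonlinear part}

Inserting $u_k\prec h^\gamma$ into~\eqref{eq:rule} gives $w_k\prec h^{2\gamma-1}$. This is an improvement only if $\gamma<1$. The next lemma provides the first gain.

\begin{lemma}\label{lem:barrier}
There is $c>0$ such that $\Prob(V_k(x)>rh^{-c})\lesssim\exp(-h^c)$.
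\end{lemma}

\begin{proof}
We may assume that $h$ is large; then $r\ge h$ and $k\le r^2$. At points with $H\le1$, any $\prec$ bound can be used with $\eps=1$. Hence there is $A_0\ge1$, independent of $\eps$, such that
\begin{equation}\label{eq:A0}
\begin{aligned}
\sqrt j\,\Big\|\sup_{[y,y+j^{-1/2}]}z_j^2/r_j\Big\|_p&\le(2p)^A(H^\beta+H^{-A_0}),\\
\sqrt j\,\|q_j(y)\|_p&\le(2p)^{A(\eps)}(H^{1+\eps}+H^{-A_0}).
\end{aligned}
\end{equation}
Let $\delta=\min\{(1-\beta)/4,1/(8A_0)\}$ and $J_j=[y_j-\delta\log r,\,x]$ for $j\le k$. Then $J_j\subset J_{j-1}\subset[0,x]$. Write $s=y-y_j$. On $J_j$ we have $r_j(y)=re^s\ge r^{1-\delta}$ and $H\ge r^{-\delta}$. Moreover,
\begin{equation}\label{eq:small}
H<1\quad\text{implies}\quad\sqrt j>r^{7/8}\ \text{ and }\ s\le-1 .
\end{equation}

\emph{The barrier.} For a large constant $L$, and all real $y$, put
\[
\psi_j(y)=e^s+\sqrt j\,|s|,\qquad X_j=h_j^\beta+L\sqrt j\,\sup_{J_j}\frac{z_j^2}{r_j\psi_j},\qquad S_j=\frac{X_j\psi_j}{\sqrt j},
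\]
\[
B_j(y)=r^{1-\delta/2}+\sum_{i=1}^j\int_0^\infty b_jP_{ij}(v)S_i(y-v)\dd v .
\]
Then $B_j'=b_j(B_{j-1}-B_j+S_j)$. We will show that $V_j\le B_j$ on $J_j$ with the required probability.

\emph{The good event.} Cut $J_j$ into intervals of length $j^{-1/2}$. On the $m$th interval from $y_j$, the function $\psi_j$ varies by a bounded factor and $\psi_j\gtrsim1+m$. On $J_j$ we have $H^\beta\le h_j^\beta\psi_j^\beta$, and $H^{-A_0}\le\psi_j^\beta$ by~\eqref{eq:small}. By~\eqref{eq:A0}, the contribution of this interval to $X_j$ has $p$-norm at most $(2p)^Ah_j^\beta(1+m)^{\beta-1}$. Summing $p$th powers for large $p$ gives $\|X_j\|_p\le(2p)^Ah_j^\beta$.

Next, \eqref{eq:w}, \eqref{eq:blocks} and~\eqref{eq:A0} with $\eps=\delta/4$ show that, at the left end of $J_j$,
\[
\|V_j\|_p\le(2p)^A\big(r^{1-3\delta/4}+\sqrt j\,H^{-A_0}\big).
\]
The last term is at most $r^{1-\delta}$ if $H\ge1$, and at most $r^{9/8}$ in any case. By~\eqref{eq:markov}, with probability $1-O(\exp(-h^c))$, the following hold for all $j\le k$:
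\begin{itemize}
\item[(a)] $X_j\le r^{\beta+\delta}$;
\item[(b)] $\sum_{i\le j}X_i\le jh_j^{\beta+\delta}$;
\item[(c)] at the left end of $J_j$, $V_j\le r^{3/2}$, and $V_j\le r^{1-\delta/2}$ if $H\ge1$ there.
\end{itemize}
For (a) and (c) we took a union bound over at most $r^2$ values of $j$. For (b) we used~\eqref{eq:markov} with $\xi=h_j^{\delta/2}$ only at $j=\lfloor k/2^m\rfloor$, along which $h_j$ grows geometrically. From now on assume (a)--(c).

\emph{The barrier is a supersolution.} The $i$th term of $B_j(y)$ is the average of $S_i(y_i+s-T^\circ_{ij})$ over $T^\circ_{ij}$. By Lemma~\ref{lem:kernel} and (b), $|B_j'|/b_j\lesssim h_j^{\beta+\delta}(1+e^s)$. On $J_j$ we have $e^{-s}\lesssim h_j^\delta\psi_j$: this is clear for $s\ge-1$, and otherwise $\psi_j\ge\sqrt j$ while $e^{-s}\le(h_j\sqrt j)^\delta$. Thus, on $J_j$,
\[
\frac{(B_j'/b_j)^2}{r_j}\lesssim h_j^{\beta+3\delta-1}S_j,\qquad\frac{z_j^2}{r_j}\le\frac{S_j}L,\qquad\frac{S_j^2}{r_j}\lesssim r^{\beta+2\delta-1}(\log r)S_j ,
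\]
the last by (a). Since $q(v,r_j)\le Cv^2/r_j$, for large $L$ and $h$ we obtain
\begin{equation}\label{eq:super}
q(z_j+B_j-B_{j-1},r_j)=q(z_j-B_j'/b_j+S_j,r_j)\le S_j\qquad\text{on }J_j.
\end{equation}

\emph{Comparison.} Let $\phi_j=V_j-B_j$, so $\phi_0<0$. At the left end of $J_j$ we have $\phi_j\le0$ by (c). Indeed, if $H<1$ there, then $B_j\ge\sum_{i\le j}X_i(\delta\log r-C)\ge j>r^{3/2}$ by~\eqref{eq:small}. Suppose that $\phi_{j-1}\le0$ on $J_{j-1}$. We have $u_j=(z_j+B_j-B_{j-1})+(\phi_j-\phi_{j-1})$. Wherever $\phi_j>0$ in $J_j$, the monotonicity of $v-q(v,r_j)$ and~\eqref{eq:super} give $q_j\le S_j+\phi_j-\phi_{j-1}$. At almost all such times,
\[
\phi_j'=b_j(\phi_{j-1}-\phi_j+q_j-S_j)\le0 .
\]
Hence $\phi_j\le0$ on $J_j$, and by induction $V_k(x)\le B_k(x)$.

Finally, $s=0$ at $(k,x)$. Lemma~\ref{lem:kernel}, (b) and partial summation give
\[
B_k(x)\lesssim r^{1-\delta/2}+\sum_{i\le k}X_i/\sqrt i\lesssim r^{1-\delta/2}+\sqrt k\,h^{\beta+\delta}\lesssim rh^{-\delta/2}.\qedhere
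\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let $h$ be large, take $c$ from Lemma~\ref{lem:barrier}, and put $m=\lceil\sqrt k\,h^{-c/2}\rceil$. The number $N_k$ lies between the averages of $N_j$ over $k\le j<k+m$ and over $k-m<j\le k$. In these ranges $|r_j-r_k|\lesssim(m-1)r/k\le h^{1-c/2}$. The sums of the $w_j$ telescope and $V_j\ge0$, so
\[
|u_k|\lesssim h^{1-c/2}+\frac1m\sum_{|j-k|<m}|z_j|+\frac{V_{k-1}+V_k}m .
\]
The last term is $O(h^{1-c/2})$ outside an event of probability $O(\exp(-h^{c/2}))$. On that event we use $u_k\prec h$ and the Cauchy--Schwarz inequality. Together with Corollary~\ref{cor:z}, this gives $u_k\prec h^\gamma$ for some $\gamma\in[\beta,1)$.

This bound implies $q_j\prec H^{2\gamma-1}/\sqrt j$, so $u_k=z_k+w_k\prec h^{\max(\beta,2\gamma-1)}$ by~\eqref{eq:rule}. After finitely many repetitions, $u_k\prec h^\beta$.

Let a bar denote an independent copy of the process. Suppose that $u_k-\bar u_k\prec h^\gamma$ with $1/2\le\gamma\le\beta$. By \eqref{eq:qlip} and Lemma~\ref{lem:crude},
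\begin{equation}\label{eq:qq}
q_j-\bar q_j\prec H^{\gamma+\beta-1}/\sqrt j .
\end{equation}
Corollary~\ref{cor:z} and~\eqref{eq:rule} then improve $\gamma$ to $\max(1/2,\gamma+\beta-1)$. Starting from $\gamma=\beta$, we reach $1/2$ in finitely many steps. Jensen's inequality completes the proof.
\end{proof}

\section{Individual degree counts}

At a point $(k,\theta_n)$ write $\rho=c_{k-1}n\asymp r/k=h/\sqrt k$.

\begin{lemma}\label{lem:local}
At all points $(k,\theta_n)$ with $h\ge1$, and for all $p\ge1$,
\begin{gather}
\E Y_{k-1}(n)=(1+O(h^{-c}))\rho,\qquad\Var Y_{k-1}(n)\lesssim\rho,\label{eq:mean}\\
\|Y_{k-1}(n)-\E Y_{k-1}(n)-\tilde M\|_p\le(2p)^An^{-c}\sqrt\rho.\label{eq:rem}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:Y}, Lemma~\ref{lem:inc} and Theorem~\ref{thm:rigid}, we have $\E Y_{k-1}(n)-c_{k-1}e^{\theta_n}\prec h^\beta/\sqrt k$ at all points $(k,\theta_n)$. With~\eqref{eq:clock} this gives the mean.

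By \eqref{eq:qq} with $\gamma=1/2$ and~\eqref{eq:rule}, the variable in~\eqref{eq:rem} is $\prec h^{\beta-1/2}k^{-1/2}\log2k$. This is of order $\sqrt\rho\,h^{\beta-1}k^{-1/4}\log2k$. Since $n\asymp hk^{1/2+1/\alpha}$, \eqref{eq:rem} follows.

Finally, the first sentence of this proof and~\eqref{eq:a} give $\E a_j(t)\lesssim\sqrt j\,(H+H^{-A})/t$. By \eqref{eq:CS} and~\eqref{eq:blocks},
\begin{equation}\label{eq:var}
\E\tilde M^2\lesssim\sum_j\nu_j^4\sum_{t<n}\cE_j(\theta_{t+1})\E a_j(t)\lesssim\sum_j\nu_j^4\sigma_jr\asymp\rho\sum_j\nu_j^3\lesssim\rho .
\end{equation}
\end{proof}

\subsection{Concentration}

\begin{proof}[Proof of Theorem~\ref{thm:fluct}(i)]
Let $\eps=\min(\alpha,c_*/2)$ and $\ell_t=\ell(n/t)^\eps$. For a large constant $L$, let $T$ be the first $t\le n$ such that $Y_j(t)>L(c_jt+\ell_t)$ for some $j$, with $T=\infty$ if there is none. We have $T>n^{\eps/2}$, since $\ell_t\ge t$ up to that time. Consider the $O(n^2)$ points $(k,\theta_t)$ with $n^{\eps/2}\le t\le n$ and $k\le dn+1$. If the exponent $c$ in $\ell\le n^c$ is small enough, each assertion below fails at a given point with probability $O(n^{-3}e^{-\ell})$.

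If $h<1$, then $k$ is at least a fixed power of $n$. Lemma~\ref{lem:crude} with $\xi=C\ell$, applied at $k-1$ and $k$, gives $Y_{k-1}(t)\lesssim\ell$. Since $Y_{k-1}(t)\le n$, its mean is also $O(\ell)$.

If $h\ge1$, then $Y_{k-1}(t)-\E Y_{k-1}(t)=\tilde M+O(\sqrt\rho)$ by \eqref{eq:rem} and~\eqref{eq:markov}, where now $\rho=c_{k-1}t$. On the event $T\ge t$, \eqref{eq:CS} and~\eqref{eq:a} give
\[
\langle\tilde M\rangle\lesssim\sum_j\nu_j^4\sum_{j/d\le s<t}\cE_j(\theta_{s+1})\frac js\big(L(c_js+\ell_s)+e_j(s)\big).
\]
With $y=\theta_s$ we have $c_js\lesssim\rho(k/j)e^{y-y_j}$ and $\ell_s\lesssim\ell_t(k/j)e^{\eps(y_j-y)}$. So the terms containing $L$ contribute $O(L(\rho+\ell_t)\sum_j\nu_j^3)=O(L(\rho+\ell_t))$. Since $e_j\prec H^{2\beta-1}/j$, the remaining terms contribute $\prec h^{2\beta-1}/k$. This is smaller than $\rho$ by a power of $t$, so their contribution is at most $\rho$ by~\eqref{eq:markov}. By Lemma~\ref{lem:tools}(iii), if $T\ge t$ then
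\begin{equation}\label{eq:boot}
|Y_{k-1}(t)-\E Y_{k-1}(t)|\lesssim\sqrt{L\ell(\rho+\ell_t)}+\ell .
\end{equation}

For large $n$, all these assertions hold together with probability at least $1-e^{-\ell}$. If $T\le n$, they give $Y_j(T)\le C\sqrt L(c_jT+\ell_T)$ for all $j$, with $C$ independent of $L$. This is impossible for $L>C^2$. So $T=\infty$, and the bounds at $t=n$ prove the claim.
\end{proof}

\subsection{Limit laws}

\begin{proof}[Proof of Theorem~\ref{thm:fluct}(ii)]
Shifting the index, we consider $Y_{k-1}(n)$ with $k\to\infty$ and $\rho\to\infty$. Then $h\to\infty$, and by~\eqref{eq:rem} it suffices to treat $\tilde M$. Fix a large $m$. Let $\tilde M_m$ consist of the terms with $j\ge k-m$ and $s_t:=\alpha k(\theta_n-\theta_{t+1})\le2m$. For an omitted term with $j\ge k-m$ we have $y_j-\theta_{t+1}\gtrsim\sqrt m\,\sigma_j$ when $n$ is large. The calculation~\eqref{eq:var}, the decay of the terms in~\eqref{eq:blocks}, and~\eqref{eq:sums} therefore give
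\[
\limsup_{n\to\infty}\E(\tilde M-\tilde M_m)^2/\rho\lesssim m^{-1/2}.
\]

In the retained range $t\sim n$ and $b_j\sim\alpha k$. Hence, uniformly,
\[
\tilde F_j(\theta_{t+1})=\varpi_{s_t}(k-j-1)-\varpi_{s_t}(k-j)+o(1).
\]
By Theorems \ref{thm:rigid} and~\ref{thm:fluct}(i), wep at all these times there are $O(\rho+\log^2n)$ vertices with in-degree in $[k-m-d,k]$, and their ranks are $(1+o(1))r$. Each receives an edge with probability $(1+o(1))\alpha k/n$, and these probabilities have sum $o(1)$. Thus the steps in which two edges reach such vertices, and the squares of the conditional means, are negligible:
\[
\langle\tilde M_m\rangle=\frac{\alpha k}n\sum_t\Big(\sum_{j=k-m}^kY_{j-1}(t)\tilde F_j(\theta_{t+1})^2+o(1)\sum_{j=k-m-d}^kY_j(t)\Big).
\]
By~\eqref{eq:mean}, $\E|Y_j(t)-\rho|=o(\rho)$ uniformly in this range. The spacing of the $s_t$ is $(1+o(1))\alpha k/n$, so in probability
\[
\frac{\langle\tilde M_m\rangle}\rho\to\int_0^{2m}\sum_{i=0}^m\big(\varpi_s(i)-\varpi_s(i-1)\big)^2\dd s .
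\]
Since $\sum_{i\ge0}(\varpi_s(i)-\varpi_s(i-1))^2=-\frac{\mathrm d}{\mathrm ds}\sum_i\varpi_s(i)^2$, the right side tends to $1$ as $m\to\infty$. Apply Lemma~\ref{lem:tools}(iv) to $\tilde M_m$ and let $m\to\infty$.
\end{proof}

The next lemma contains Theorem~\ref{thm:fluct}(iii). Its joint form will show that the logarithm in Theorem~\ref{thm:main}(i) is necessary.

\begin{lemma}\label{lem:poisson}
Let $\eps>0$ be sufficiently small. Suppose that $\mu=c_kn\in[n^{-\eps},n^\eps]$ and $k\le k_1<k_2\le k+n^\eps$. Then $(Y_{k_1}(n),Y_{k_2}(n))$ is within total variation distance $O(n^{-\eps})$ of a pair of independent $\Po(\mu)$ variables.
\end{lemma}

\begin{proof}
In this proof $O^*$ hides a factor $n^{C\eps}$, with $C$ independent of $\eps$. At the point $(k,\theta_n)$, the numbers $r/k$, $h/\sqrt k$, $k^{1+1/\alpha}/n$ and their reciprocals are $O^*(1)$. Put
\[
m=k^{(1+\beta)/2},\qquad s_t=r^{-\alpha}(\tau_n-\tau_t),\qquad\delta_t=s_t-s_{t+1}=dr^{-\alpha}/g(t).
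\]
Choose $t_0$ with $s_{t_0}=m+O(1)$. Then $n-t_0\asymp nm/k$, and $\delta_t\asymp k/n=O^*(1/k)$ for $t_0\le t<n$.

Call an in-degree $j$, and any vertex having it, \emph{active} at time $t$ if $|k-s_t-j|\le n^{2\eps}\sqrt{1+s_t}$. For active $j$, Lemma~\ref{lem:C} gives
\[
(r_j(\theta_t)/r)^\alpha=(b_k-\alpha s_t)/b_j=1+O^*(\sqrt m/k).
\]
By Theorems \ref{thm:rigid} and~\ref{thm:fluct}(i) and~\eqref{eq:mean}, wep $u_j(\theta_t),u_{j+1}(\theta_t)=O^*(k^{\beta/2})$ and $Y_j(t)=O^*(1)$ for all active $j$. Call $G_t$ \emph{good} if this holds. A good $G_t$ has $O^*(\sqrt{1+s_t})$ active vertices, and the rank $i$ of each satisfies $d\pi_i=\delta_t(1+O^*(\sqrt m/k))$.

Let $\zeta_1,\zeta_2$ be complex numbers of modulus one. Put $f(k_l)=\zeta_l$ for $l=1,2$, and $f(j)=1$ otherwise. Define
\[
f_t(j)=\E f(j+\Po(s_t)),\qquad\Pi_t=\prod_{i\le t}f_t(\lambda_i(t)).
\]
Then $|f_t|\le1$ and $\Pi_n=\zeta_1^{Y_{k_1}(n)}\zeta_2^{Y_{k_2}(n)}$. Write $\nabla f_t(j)=f_t(j+1)-f_t(j)$. Fourier inversion for $\varpi_s$ gives $|\nabla f_t|\lesssim1/(1+s_t)$, and hence
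\[
f_t=f_{t+1}+\delta_t\nabla f_{t+1}+O\big(\delta_t^2/(1+s_t)\big).
\]
The new vertex and the vertices inactive at time $t$ contribute a factor $1+O(e^{-n^\eps})$ to $\Pi_t$ and to $\Pi_{t+1}$.

Let $\Pi^*$ be the product of $f_{t+1}(\lambda_i(t))$ over the active vertices, and let $\Pi_i^*$ omit the factor $i$. If the factors of a product change by amounts $\Delta_i$ within the unit disc, its first-order expansion has error at most $\sum_{i<i'}|\Delta_i\Delta_{i'}|$. Any two given active vertices, equal or not, are the ends of two new edges with probability $O(\delta_t^2)$. So for good $G_t$, both $\Pi_t$ and $\E(\Pi_{t+1}\mid G_t)$ equal
\[
\Pi^*+\delta_t\sum_{i\text{ active}}\Pi_i^*\,\nabla f_{t+1}(\lambda_i(t))+O^*\Big(\delta_t^2+\frac{\delta_t\sqrt m}{k\sqrt{1+s_t}}\Big).
\]
Summing over $t$ gives $\E\Pi_n=\E\Pi_{t_0}+O^*(m/k)$.

Write $\varpi=\varpi_{s_{t_0}}$. It is unimodal with maximum $O(m^{-1/2})$. For good $G_{t_0}$,
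\[
\Pi_{t_0}=\exp\Big(\sum_{l=1}^2(\zeta_l-1)\sum_{j\text{ active}}Y_j(t_0)\varpi(k_l-j)+O^*(m^{-1/2})\Big).
\]
Here $Y_j(t_0)=c_je^{\theta_{t_0}}+u_j-u_{j+1}$, and $c_je^{\theta_{t_0}}=\mu+O^*(m/k)$ by Lemma~\ref{lem:C} and~\eqref{eq:clock}. By partial summation, the terms with $u$ contribute $O^*(k^{\beta/2}m^{-1/2})$. Therefore, uniformly in $\zeta_1,\zeta_2$,
\[
\E\Pi_n=e^{\mu(\zeta_1-1)+\mu(\zeta_2-1)}+O^*(k^{-(1-\beta)/4}).
\]
Fourier inversion gives the same error for each point probability. Sum over $[0,n^{2\eps}]^2$, which carries all but $O(1/n)$ of the Poisson law. Since $k$ is at least a fixed power of $n$, the total error is $O(n^{-\eps})$ for small $\eps$.
\end{proof}

\subsection{The thresholds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Recall that $c_k\asymp(k+1)^{-1-1/\alpha}$, and that $h\to\infty$ at $(k,\theta_n)$ exactly when $k=o(n^{2\alpha/(2+\alpha)})$.

(i) The positive assertions follow from~\eqref{eq:mean} and Theorem~\ref{thm:fluct}(i), with $\ell=\log n$ and $\ell=\log^2n$. Conversely, suppose that $K\ge2\delta(n/\log n)^{\alpha/(1+\alpha)}$ along a subsequence, for some $\delta>0$. Take $k=\lfloor\delta(n/\log n)^{\alpha/(1+\alpha)}\rfloor$, so that $\mu=c_kn\asymp\log n$, and take a small $\eps$ as in Lemma~\ref{lem:poisson}. By Stirling's formula, there is a constant $\eta>0$ with $Q:=\Prob(\Po(\mu)\ge(1+\eta)\mu)\ge n^{-\eps/4}$ for large $n$.

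The events $\{Y_j(n)\ge(1+\eta)\mu\}$, for $k\le j\le k+n^\eps$, have probabilities $(1+o(1))Q$ and pairwise covariances $O(n^{-\eps})=o(Q^2)$. Since $n^\eps Q\to\infty$, Chebyshev's inequality shows that one of them occurs with probability tending to $1$. For these $j$ we have $j\le K$ and $c_jn\sim\mu$, so the maximum does not tend to zero in probability.

(ii) Sufficiency follows from~\eqref{eq:mean}. If the condition fails, then $c_Kn\to\mu\in[0,\infty)$ along a subsequence. If $\mu>0$, then $\Prob(Y_K(n)=0)\to e^{-\mu}$. If $\mu=0$, no integer is asymptotic to $c_Kn$.

(iii) The first assertion is~\eqref{eq:mean}. For the second, choose $k_0\le K/2$ with $k_0/n^{2\alpha/(2+\alpha)}\to\infty$ and $k_0=o(n^\alpha)$. Put $i=\lceil C_{k_0}n\rceil$. Then $m_i(n)\sim k_0$ and $i=o(\sqrt{k_0})$. By Theorem~\ref{thm:rank}, $\lambda_i(n)$ is within $O(\sqrt{k_0})$ of $m_i(n)$ with probability at least $1/2$. Hence some $k\sim k_0$ has $\E Y_k(n)\gtrsim k^{-1/2}$, whereas $c_kn\asymp i/k=o(k^{-1/2})$.

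(iv) Let $K=o(n^\alpha)$, so that $r\to\infty$ uniformly for $k\le K$. Wep $u_k(\theta_n)=o(r)$ for all these $k$: use Lemma~\ref{lem:crude} with $\xi=\log^2n$ if $k\ge\log^6n$, and Theorem~\ref{thm:rigid} with~\eqref{eq:markov} otherwise. Conversely, suppose that $K\ge\delta n^\alpha$ along a subsequence. By decreasing $\delta$ we may assume that $(\kappa/\delta)^{1/\alpha}$ is not an integer. For $k=\lfloor\delta n^\alpha\rfloor$ this number is the limit of $C_kn$, so $Z_k(n)/(C_kn)$ stays away from $1$.
\end{proof}

\end{document}
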